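\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Rolling Brownian Motion onto Non-Smooth Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brownian motion on a smooth Riemannian manifold is obtained by rolling the manifold along a Euclidean Brownian path, and rough path theory makes this a continuous operation. We find how much smoothness the construction needs. For a Lipschitz metric, Brownian motion can always be unrolled. We show that it can be recovered from its anti-development, in every dimension and from almost every starting point, if the curvature makes $|\Rm|^2/\log^2(e+|\Rm|)$ integrable. The power of the logarithm is sharp. There is a convex surface which satisfies the condition with every larger power, and on which the conditional law of Brownian motion given its anti-development has no atoms. For a metric which is smooth on both sides of a hypersurface, recovery is possible if and only if the two second fundamental forms agree. It therefore fails on a lens, and on the double of every compact manifold whose boundary is not totally geodesic. The rough path developments for smoothed metrics always converge in law, and they converge in probability exactly when recovery is possible.
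\end{abstract}

\tableofcontents

\section{Introduction}

Cartan's development rolls a Riemannian manifold $M$ along a curve in $\R^n$. Applied to a Euclidean Brownian motion $W$, it produces a Brownian motion $X$ on $M$. This is the construction of Eells, Elworthy and Malliavin, see \cite{Hsu,IW}. Much of its usefulness comes from the fact that $W$ and $X$ determine each other, so that analysis on the path space of $M$ can be done on flat Wiener space, as in \cite{Driver}. Lyons' theory \cite{Lyons} makes the construction deterministic. Rough paths on manifolds were defined in \cite{CLL,CDL}, their controlled version is due to Driver and Semko \cite{DS}, and rough paths are rolled and unrolled in \cite{CDL,ABCF}. Manifolds of finite smoothness are treated in \cite{BL}. For a Brownian driver, the uniqueness theorems behind this approach need about two derivatives of the Christoffel symbols.

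Unrolling needs much less, since it only involves parallel transport along a given path. Parallel transport has been constructed on non-smooth spaces with a lower Ricci bound \cite{CGP}, and along general symmetric Markov processes \cite{Misumi}, the latter with a view to Malliavin calculus on such spaces. One may hope that rolling extends equally far, perhaps after $W$ has been enhanced by further iterated integrals. In this paper we show that it does not, and we locate the point at which it stops.

\subsection{Summary of Results}

Let $M$ be a closed manifold with a Lipschitz Riemannian metric. Proposition \ref{p.unroll} shows that a Brownian motion $X$ on $M$ has an anti-development $W$, which is a Euclidean Brownian motion. We call $M$ \emph{rollable} at the starting point if $X$ is a measurable function of $W$. At the other extreme, we call rolling \emph{diffuse} if, for every $t>0$, the conditional law of $X|_{[0,t]}$ given all of $W$ has no atoms (see Definition \ref{d.rollable}). In that case no rough path above $W$ which is computed from $W$ can determine $X$.

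Theorem \ref{t.smooth} connects these notions with the smooth theory. If the metric is mollified and the Brownian rough path is rolled onto the resulting smooth manifolds, the solutions always converge in law. They converge in probability if and only if $M$ is rollable.

Theorem \ref{t.positive} states that $M$ is rollable at almost every point provided that
\begin{equation}\label{e.cond}
\int_M \frac{|\Rm|^2}{\log^{\gamma}(e+|\Rm|)}\,d\mathrm{vol}<\infty
\end{equation}
with $\gamma=2$. The condition is the same in every dimension. Theorem \ref{t.convex} shows that it is sharp. There is a convex surface, with a metric of class $C^{1,\alpha}$ for all $\alpha<1$, which satisfies (\ref{e.cond}) for every $\gamma>2$ and is rollable at no point. Rolling on it is diffuse from every point of an open set.

The failure is not confined to specially built examples. Theorem \ref{t.crease} treats all metrics which are smooth on both sides of a hypersurface. Such a manifold is rollable if the two second fundamental forms agree, and rolling is diffuse from every point at which they differ. Hence the double of a compact manifold with boundary is rollable if and only if the boundary is totally geodesic (Corollary \ref{c.double}), and the surface of a lens is not rollable. In particular, the Eells--Elworthy--Malliavin construction does not extend to Alexandrov spaces of positive curvature, nor therefore to spaces with Ricci curvature bounded below.

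All of our results concern Brownian drivers. Condition (\ref{e.cond}) with $\gamma=2$ is optimal in its scale, but we do not claim that it is necessary for an individual metric.

The proof of Theorem \ref{t.positive} uses Uhlenbeck's Coulomb frames \cite{Uhl} and the maximal function method of Crippa and De Lellis \cite{CD}, which was adapted to stochastic equations in \cite{Zhang,FLT,CJ,Luo}. Those papers ask for a diffusion coefficient with a square integrable derivative, which here would correspond to $\gamma=0$. The logarithmic loss usually allowed in a diffusion coefficient \cite{FZ} would correspond to $\gamma=1$. We reach $\gamma=2$ by giving positions and angles different weights, a device borrowed from kinetic theory, see \cite{Iac}.

Equations which have a unique weak solution but no strong solution go back to Tanaka and Tsirelson; see \cite{Barlow,FIKP,CR} for further examples. The mechanism found here is closer to the splitting of trajectories in the flows of Le Jan and Raimond \cite{LJR}. It may be viewed as an infinite value for the Lyapunov exponent that Carverhill and Elworthy \cite{CE} attached to rolling on a smooth manifold. The idea of testing measurability with two nearly equal copies of the noise comes from Tsirelson \cite{Tsi}.

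\section{Definitions of Development with Examples}

\subsection{Review of Brownian Motion for Lipschitz Metrics}

\begin{notation}
Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge2$, and $g$ is a Riemannian metric whose coefficients are Lipschitz in smooth charts. We write $O(M)$ for the orthonormal frame bundle and $\dist$ for any metric inducing its topology. We set $L^{\infty-}:=\bigcap_{p<\infty}L^p_{\rm loc}$ and $W^{k,\infty-}:=\bigcap_{p<\infty}W^{k,p}_{\rm loc}$. The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. All filtrations satisfy the usual conditions.
\end{notation}

In a smooth chart the Laplacian $\Delta$ has Lipschitz leading coefficients and a bounded drift. We use the following standard facts.

\begin{enumerate}
\item The martingale problem for $\frac12\Delta$ is well posed \cite{SV}. Its solution $X$, called Brownian motion on $M$, is a recurrent strong Markov process which preserves the volume measure.
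\item Krylov's estimate \cite[Chapter 2]{Krylov} holds:
\begin{equation}\label{e.krylov}
\E\int_0^T|f|(X_t)\,dt\le C\|f\|_{L^n}.
\end{equation}
In a fixed atlas, $C$ depends only on $T$ and on the ellipticity and Lipschitz constants of $g$. It\^o's formula holds for $f(X)$ when $f\in W^{2,\infty-}$.
\item The $W^{2,q}$ theory for $\Delta$, both interior and for the Dirichlet problem on a ball, holds for $1<q<\infty$ \cite[Chapter 9]{GT}. In particular every point has a chart of class $W^{2,\infty-}$ whose coordinates are harmonic.
\end{enumerate}

\subsection{Rolling and Unrolling}

Let $e=(e_1,\dots,e_n)$ be a local orthonormal frame of class $W^{1,\infty-}$. Its connection form $\omega$, defined by $\nabla e=e\omega$, is an $\mathfrak{so}(n)$-valued one-form of class $L^{\infty-}$. We write $\omega_a:=\omega(e_a)$. The curvature is the distribution $d\omega+\omega\wedge\omega$. A change of frame conjugates it, so it makes sense to ask that it be a function, in which case its norm is denoted by $|\Rm|$.

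\begin{definition}
The frame $e$ is \textbf{admissible} if $\dv\omega\in L^{\infty-}$. It is a \textbf{Coulomb frame} if $\dv\omega=0$.
\end{definition}

Coulomb frames exist near every point, see Lemma \ref{l.coulomb} in the Appendix.

\begin{definition}\label{d.dev}
Let $W$ be an $(\mathcal F_t)$-Brownian motion in $\R^n$. Let $U$ be a continuous adapted process in $O(M)$ with projection $X$ to $M$. For an admissible frame $e$ write $U=e(X)O$ with $O\in O(n)$, and put $d\beta:=O\,dW$. We call $U$ a \textbf{development} of $W$ if, for all such $e$ and all $f\in W^{2,\infty-}$, the It\^o equations
\begin{align}
df(X)&=\sum_a (e_af)(X)\,d\beta^a+\tfrac12\Delta f(X)\,dt,\label{e.X}\\
dO&=-\sum_a\omega_a(X)O\,d\beta^a+\tfrac12\Big(\sum_a\omega_a^2-\dv\omega\Big)(X)\,O\,dt\label{e.O}
\end{align}
hold while $X$ stays in a compact subset of the domain of $e$.
\end{definition}

For a smooth metric and a smooth frame, these are the It\^o forms of the usual equations $\circ dX=U\circ dW$ and $\circ dO=-\omega(\circ dX)O$.

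\begin{lemma}\label{l.frame}
It suffices to check Definition \ref{d.dev} for a family of admissible frames whose domains cover $M$, and for the coordinate functions of smooth charts.
\end{lemma}

\begin{proof}
The assertion about $f$ is It\^o's formula. Let $e$ and $\tilde e=eh$ be admissible. Then $dh=h\tilde\omega-\omega h$. Taking the divergence gives $\Delta h\in L^{\infty-}$, so $h\in W^{2,\infty-}$. A vector field $V=ev$ with $v\in W^{2,\infty-}$ has Bochner Laplacian
\[
\Delta V=e\Big(\Delta v+2\sum_a\omega_a\,e_av+\Big(\sum_a\omega_a^2+\dv\omega\Big)v\Big).
\]
Hence (\ref{e.X}), (\ref{e.O}) and the product rule for $O^Tv(X)$ give
\[
d\big(U^{-1}V(X)\big)=U^{-1}\nabla_{U dW}V+\tfrac12U^{-1}\Delta V(X)\,dt .
\]
This identity does not refer to the frame. For $V=\tilde e_1,\dots,\tilde e_n$ it is the transpose of (\ref{e.O}) in the frame $\tilde e$.
\end{proof}

\begin{example}\label{x.iso}
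Let $g=e^{2u}|dz|^2$ on an open subset of $\mathbb C$, with $u$ Lipschitz, and put $a:=u_x-iu_y$. The frame $e^{-u}(\partial_x,\partial_y)$ has connection form $i\,{*du}=i\operatorname{Im}(a\,dz)$, so it is a Coulomb frame. Writing $Z$ for the position and $O=e^{i\theta}$, the equations become
\begin{equation}\label{e.iso}
dZ=e^{-u(Z)+i\theta}\,dW,\qquad d\theta=-\operatorname{Im}\big(a(Z)\,dZ\big).
\end{equation}
\end{example}

\begin{proposition}[Unrolling]\label{p.unroll}
Let $X$ be a Brownian motion on $M$ started at $x$, and let $u$ be an orthonormal frame at $x$. There is a unique pair $(W,U)$ such that $U$ is a development of $W$ with $U_0=u$ and with projection $X$. This pair is adapted to the filtration of $X$. Consequently developments from $u$ exist, and the law of $(W,U)$ is the same for all of them.
\end{proposition}

\begin{proof}
In the domain of an admissible frame, (\ref{e.X}) determines $\beta$ from $X$, and $\beta$ is a Brownian motion by L\'evy's theorem. Equation (\ref{e.O}) is then the linear Stratonovich equation $\circ dO=-(\circ d\xi)O$, where
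\[
d\xi=\sum_a\omega_a(X)\,d\beta^a+\tfrac12\dv\omega(X)\,dt .
\]
By (\ref{e.krylov}), $\xi$ is a well defined $\mathfrak{so}(n)$-valued semimartingale. So there is a unique solution $O$, it stays in $O(n)$, and $dW=O^Td\beta$. Lemma \ref{l.frame} allows us to pass from one frame to the next. The last assertion follows because, by (\ref{e.X}), the projection of any development is a Brownian motion on $M$.
\end{proof}

We call $W$ the \textbf{anti-development} of $X$.

\begin{definition}\label{d.rollable}
Let $X$ start at $x$. We say that $M$ is \textbf{rollable at $x$} if $X=F(W)$ almost surely for some Borel map $F$. We say that rolling from $x$ is \textbf{diffuse} if
\[
\P\big(X|_{[0,t]}=F(W)\big)=0\quad\text{for every $t>0$ and every Borel map $F$.}
\]
\end{definition}

By measurable selection, the second property says that the conditional law of $X|_{[0,t]}$ given $W$ almost surely has no atoms. If $R\in O(n)$ and $U$ develops $RW$, then $UR$ develops $W$. Hence neither property depends on the initial frame.

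We will use the construction of Yamada and Watanabe \cite[Chapter IV, Section 1]{IW}. If two developments are realized with the same $W$, and are conditionally independent given $W$, then they are developments of $W$ in a common filtration. As usual, it follows that pathwise uniqueness makes $U$ adapted to the filtration of $W$.

\subsection{A Criterion for Diffuse Rolling}

\begin{lemma}\label{l.criterion}
Let $u$ be a frame at $x$ and let $R_k\to I$ in $O(n)$. Suppose that for all $t,\epsilon>0$ there is $c>0$ with the following property. For all large $k$, any two developments $U,U'$ of the same Brownian motion with $U_0=u$ and $U_0'=uR_k$ satisfy
\[
\P\Big(\sup_{s\le t}\dist(U_s,U_s')\ge c\Big)\ge1-\epsilon .
\]
Then rolling from $x$ is diffuse.
\end{lemma}

\begin{proof}
Suppose not. By Proposition \ref{p.unroll} there are $t>0$ and a Borel map $F$ such that
\[
p(w):=\P\big(U|_{[0,t]}=F(w)\mid W=w\big)
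\]
satisfies $\E p(W)^2>0$. Let $U$ and $\tilde U$ be developments from $u$ of $W$ and of $R_kW$, conditionally independent given $W$. Then $U':=\tilde UR_k$ develops $W$ from $uR_k$, and
\[
\P\big(U|_{[0,t]}=F(W),\ U'|_{[0,t]}=F(R_kW)R_k\big)=\E\big[p(W)\,p(R_kW)\big].
\]
The paths $R_kW$ all have the law of $W$ and converge to $W$. By Lusin's theorem, $F(R_kW)\to F(W)$ and $p(R_kW)\to p(W)$ in probability. Therefore, for every $c>0$,
\[
\liminf_{k\to\infty}\P\Big(\sup_{s\le t}\dist(U_s,U'_s)<c\Big)\ge\E p(W)^2 .
\]
This contradicts the hypothesis when $\epsilon<\E p(W)^2$.
\end{proof}

\begin{lemma}\label{l.hit}
Suppose that rolling is diffuse from every point of a closed set which $X$ hits almost surely. Then $\P(X=F(W))=0$ for every Borel map $F$.
\end{lemma}

\begin{proof}
Let $T$ be the hitting time. Given $\mathcal F_T$, the process $U_{T+\cdot}$ is a development of $W_{T+\cdot}-W_T$ from $U_T$, and $F(W)$ is a Borel function of $W_{T+\cdot}-W_T$. So the conditional probability of the event is zero.
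\end{proof}

By recurrence, Lemma \ref{l.hit} applies, for every starting point, to a closed ball in $M$ and to a closed ball in a smooth hypersurface.

\subsection{Limits of Rough Developments}

Let $g_k$ be smooth metrics with bounded Lipschitz constants which converge to $g$ in $W^{1,p}$ for all $p<\infty$. Mollifications of $g$ are an example. Let $u_k\to u$ be $g_k$-orthonormal frames at $x$. On the frame bundle of $g_k$, consider the rough differential equation given by the horizontal vector fields and driven by the Stratonovich rough path above $W$. By \cite[Section 5]{DS} it has a unique global solution $U^k$ starting at $u_k$. This solution agrees almost surely with the Stratonovich solution \cite[Chapter 9]{FH}. Let $X^k$ be its projection.

\begin{theorem}\label{t.smooth}
The pairs $(W,X^k)$ converge in law to the pair $(W,X)$ of Proposition \ref{p.unroll}. If $M$ is rollable at $x$, then $X^k\to X$ in probability, locally uniformly in time. Otherwise no subsequence of $X^k$ converges in probability.
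\end{theorem}

\begin{proof}
Fix $p\ge8n$. By Lemma \ref{l.coulomb}, $M$ is covered by finitely many balls carrying Coulomb frames $e^k$ for $g_k$ and $e$ for $g$, with $e^k\to e$ in $W^{1,p}$. In these frames and in smooth charts, the coefficients of (\ref{e.X}) are uniformly bounded, and those of (\ref{e.X}) and (\ref{e.O}) converge in $L^{p/2}$. Estimate (\ref{e.krylov}) holds for $X^k$ uniformly in $k$. With H\"older's inequality it gives
\[
\E\Big(\int_s^t|\omega^k|^2(X^k_r)\,dr\Big)^4\lesssim(t-s)^3
\]
on bounded time intervals, where $\omega^k$ is extended by zero. Hence the laws of $(W,U^k)$ are tight.

We identify a limit point as in \cite[Section 2.6]{Krylov}. Multiply the coordinates and the matrix $O$ by a cutoff function of $X$, so that the equations hold for all times. Replace the coefficients by continuous functions which are close to the limiting coefficients in $L^{p/2}$. The resulting integrals converge in law, jointly with $(W,U^k)$. The errors are small, uniformly for large $k$, by (\ref{e.krylov}), and that estimate passes to the limit process. Thus every limit point is a development for $g$, and Proposition \ref{p.unroll} gives the convergence in law.

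Suppose $X=F(W)$. Since the law of $W$ is fixed, Lusin's theorem shows that $(F(W),X^k)$ converges in law to $(X,X)$. This is convergence in probability. Conversely, a limit in probability of a subsequence has the form $F(W)$. Then $(W,F(W))$ has the law of $(W,X)$, so $X=F(W)$.
\end{proof}

\section{Rolling under a Curvature Condition}

\begin{theorem}\label{t.positive}
Suppose that the curvature of $g$ is a function and that
\[
\int_M\frac{|\Rm|^2}{\log^2(e+|\Rm|)}\,d\mathrm{vol}<\infty .
\]
Then for almost every $x\in M$, developments from a frame at $x$ are pathwise unique. In particular $M$ is rollable at $x$, and $X$ and $W$ generate the same filtration.
\end{theorem}

\begin{remark}[Motivation]\label{r.motiv}
Let $Y$ be the displacement and $A$ the relative rotation of two nearby developments of $W$. To first order, $dY=A\,dW$ and $dA=\Rm(dW,Y)$. If the curvature seen at the scale $|Y|$ has mean square $\Lambda^2$, then $|Y|^2+|A|^2/\Lambda$ should grow at the exponential rate $\Lambda$. A general stochastic equation with Lipschitz constant $\Lambda$ would allow the rate $\Lambda^2$. When $\Lambda=\log^{\gamma/2}(1/|Y|)$, the time needed to leave $Y=0$ is infinite exactly for $\gamma\le2$. This section and the next prove the two halves of this prediction.
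\end{remark}

\subsection{An Estimate Used in the Proof of Theorem \ref{t.positive}}

\begin{notation}
Let $\Phi(t):=t^2/\log^2(e+t)$, and let $L^\Phi$ be the space of functions $f$ such that $\Phi(|f|)$ is locally integrable.
\end{notation}

\begin{lemma}\label{l.pointwise}
Under the hypothesis of Theorem \ref{t.positive}, every point has a neighborhood $\mathcal V$ with a harmonic chart $(x^i)$, a Coulomb frame $e$, and an integrable function $\Psi\ge1$, such that the following holds. Put $\sigma:=(e_ax^i)$. Let $0<\epsilon\le1/e$ and $\Lambda:=\log(1/\epsilon)$. Then for all $x,x'\in\mathcal V$ outside a null set,
\begin{gather*}
|\omega(x)|^2\le\Psi(x),\qquad |\sigma(x)-\sigma(x')|^2\le|x-x'|^2\big(\Psi(x)+\Psi(x')\big),\\
|\omega_a(x)-\omega_a(x')|^2\le\Lambda^2\big(|x-x'|^2+\epsilon^2\big)\big(\Psi(x)+\Psi(x')\big).
\end{gather*}
\end{lemma}

\begin{proof}
A Sobolev function $f$ satisfies $|f(x)-f(x')|\le|x-x'|(G(x)+G(x'))$ outside a null set, where $G$ is a constant multiple of the local maximal function of $|\nabla f|$, see \cite{Haj}. Since $\omega\in L^{\infty-}$ and $\sigma\in W^{1,\infty-}$, the first two bounds can be arranged.

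Now take $f=(\omega_a)$. By Lemma \ref{l.orlicz} in the Appendix, $G\in L^\Phi$. Put $G_*:=G(x)+G(x')$. If $G_*\le\epsilon^{-2}$, then
\[
G_*^2\le9\Lambda^2\Phi(G_*)\lesssim\Lambda^2\big(\Phi(G(x))+\Phi(G(x'))\big).
\]
If $G_*>\epsilon^{-2}$, then
\[
|\omega_a(x)-\omega_a(x')|^2\le\epsilon^2G_*\big(|\omega(x)|+|\omega(x')|\big)^2\lesssim\epsilon^2\big(G_*^{3/2}+|\omega(x)|^6+|\omega(x')|^6\big).
\]
So the third bound holds once $\Psi$ dominates a multiple of the locally integrable function $\Phi(G)+G^{3/2}+|\omega|^6$.
\end{proof}

\subsection{Proof of Theorem \ref{t.positive}}

\begin{proof}
Cover $M$ by finitely many sets $\mathcal V$ as in Lemma \ref{l.pointwise}, and let $\Psi\in L^1(M)$ be the sum of the corresponding functions. Volume is invariant for Brownian motion. Hence for almost every starting point $x$ we have $\int_0^t\Psi(X_s)\,ds<\infty$ for all $t$, almost surely. Fix such an $x$.

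Let $U,U'$ be developments of $W$ from the same frame at $x$, and let $\tau:=\inf\{t:U_t\ne U_t'\}$. We work on the event that $\tau<\infty$ and $X_\tau$ lies in a given $\mathcal V$, from time $\tau$ until $X$ or $X'$ leaves $\mathcal V$. In the chart and frame of $\mathcal V$ put
\[
Y:=X-X',\quad A:=O-O',\quad N:=\epsilon^2+|Y|^2+|A|^2/\Lambda,\quad \bar\Psi:=\Psi(X)+\Psi(X').
\]
By (\ref{e.krylov}), $X$ and $X'$ spend no time in the null set of Lemma \ref{l.pointwise}. We obtain three bounds.
\begin{enumerate}
\item The chart is harmonic, so $Y$ has no drift. The rate of its quadratic variation is at most a constant times $|Y|^2\bar\Psi+|A|^2\lesssim\Lambda N\bar\Psi$.
\item The rate of quadratic variation of $A$ is at most a constant times
\[
\sum_a|\omega_a(X)-\omega_a(X')|^2+|\omega(X)|^2|A|^2\lesssim\Lambda^2N\bar\Psi .
\]
\item Since $\dv\omega=0$, the drift of $A$ is $\frac12\sum_a\big(\omega_a^2(X)O-\omega_a^2(X')O'\big)$, which is $O(\Lambda\sqrt N\,\bar\Psi)$.
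\end{enumerate}
As $|A|\le\sqrt{\Lambda N}$, the drift of $N$ is at most $C_0\Lambda N\bar\Psi$, with $C_0$ independent of $\epsilon$. Put $\mathcal A_t:=C_0\int_\tau^t\bar\Psi\,ds$. Then $Ne^{-\Lambda\mathcal A}$ is a non-negative supermartingale which equals $\epsilon^2$ at time $\tau$.

Let $\tau'$ be the first time after $\tau$ at which $\mathcal A=1$ or one of the paths leaves $\mathcal V$. Then $\tau'>\tau$, and $\tau'$ does not depend on $\epsilon$. Since $N\ge(|Y|+|A|)^2/(2\Lambda)$, the maximal inequality gives
\[
\P\Big(\sup_{[\tau,\tau']}(|Y|+|A|)\ge\delta\Big)\le\frac{2\Lambda e^{\Lambda}\epsilon^2}{\delta^2}=\frac{2\epsilon\log(1/\epsilon)}{\delta^2}
\]
for all $\delta>0$. Letting $\epsilon\to0$ shows that $U=U'$ on $[\tau,\tau']$, contrary to the definition of $\tau$. Thus $\tau=\infty$ almost surely. The remaining assertions follow from the Yamada--Watanabe theorem and Proposition \ref{p.unroll}.
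\end{proof}

\section{A Convex Surface Which Is Not Rollable}

\begin{theorem}\label{t.convex}
There is a metric on the two-sphere with the following properties.
\begin{enumerate}
\item It is of class $C^{1,\alpha}$ for every $\alpha<1$.
\item Its Gauss curvature is a non-negative function which satisfies (\ref{e.cond}) for every $\gamma>2$.
\item Rolling is diffuse from every point of a non-empty open set. For every starting point and every Borel map $F$ we have $\P(X=F(W))=0$.
\end{enumerate}
\end{theorem}

By the theorems of Alexandrov and Reshetnyak \cite{Alex,Resh}, this sphere is isometric to a convex surface in $\R^3$. On its product with a flat torus, a development is a pair of independent developments on the factors. So Theorem \ref{t.positive} is sharp in every dimension $n\ge2$.

\subsection{Construction of the Surface}

\begin{notation}
For $j\ge2$ let
\[
r_j:=e^{-2^j},\quad q_j:=e^{2^j/j},\quad \ell_j:=q_jr_j,\quad \Lambda_j:=j^22^j,\quad k_j:=\Lambda_j\sqrt{q_j}.
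\]
Let $\kappa_j$ be the function on $\R$ which equals $k_j$ on $[0,r_j]+\ell_j\mathbb Z$ and vanishes elsewhere. Put
\[
\kappa:=\sum_{j\ge2}\kappa_j,\qquad V(x):=\int_0^x\kappa,\qquad V_\rho(x):=V(x+\rho)-V(x).
\]
The average of $f$ over an interval $I$ is written $\langle f\rangle_I$.
\end{notation}

The function $\kappa_j$ has period $\ell_j\le\sqrt{r_j}$. Its mean square is $\Lambda_j^2$, while its mean $\Lambda_j/\sqrt{q_j}$ is summable in $j$.

\begin{lemma}\label{l.kappa}
\begin{enumerate}
\item For $\alpha<1$ and $|I|\le1$ we have $\int_I\kappa\le C_\alpha|I|^\alpha$. For $\gamma>2$ the function $\kappa^2/\log^\gamma(e+\kappa)$ is locally integrable.
\item There are absolute constants $c,C>0$ with the following property. Let $\eta>0$, and let $j$ be large depending on $\eta$. If $r_{j+1}/2\le\rho\le2r_{j-1}$ and $|I|=\eta\Lambda_j^{-1/2}$, then
\[
c\Lambda_j^2\rho^2\le\langle V_\rho^2\rangle_I\le C\Lambda_j^2\rho^2\qquad\text{and}\qquad\langle V_\rho\rangle_I\le\Lambda_j^{3/4}\rho .
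\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $|I|\le\ell_j$, then $\int_I\kappa_j\le k_j\min(|I|,r_j)\le k_jr_j^{1-\alpha}|I|^\alpha$. Otherwise $\int_I\kappa_j\le2|I|\Lambda_j/\sqrt{q_j}$. Both bounds are summable in $j$.

Since $\sum1/q_j<\infty$, only finitely many $\kappa_j$ are non-zero at almost every point. Where the last of them has index $j$, we have $k_j\le\kappa\le2k_j$. As $\log k_j\ge2^j/(2j)$, the integral of $\kappa^2/\log^\gamma(e+\kappa)$ over a unit interval is at most $C\sum_j\Lambda_j^2(j2^{-j})^\gamma$. This is finite for $\gamma>2$.

2. For large $j$ we have $\rho\le|I|$. By Fubini's theorem and item 1, $\langle V_\rho\rangle_I\le C\rho/|I|$, which gives the last inequality.

For the lower bound let $i=j-2$, so that $r_i\ge2\rho$ and $|I|\ge2\ell_i$. We have $V_\rho\ge k_i\rho$ on $[0,r_i/2]+\ell_i\mathbb Z$, and this set fills a fraction at least $1/(4q_i)$ of $I$. Hence $\langle V_\rho^2\rangle_I\ge\Lambda_i^2\rho^2/4$.

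For the upper bound let $V_\rho^i$ be the contribution of $\kappa_i$ to $V_\rho$. If $i\ge j+3$, then $\ell_i\le\rho$, and so $V^i_\rho\le2\rho\Lambda_i/\sqrt{q_i}$. If $i\le j+2$, the Cauchy--Schwarz inequality gives $\langle(V_\rho^i)^2\rangle_I\le\rho^2\Lambda_i^2(2+\ell_i/|I|)$. Since $\sum_i\Lambda_i\sqrt{\ell_i}<\infty$, Minkowski's inequality yields $\langle V_\rho^2\rangle_I^{1/2}\lesssim\rho(\Lambda_j+|I|^{-1/2})$. Finally $|I|^{-1/2}\le\Lambda_j$ for large $j$.
\end{proof}

Choose an open square $Q\subset\mathbb C$ on which $\kappa(x)+\kappa(y)$ has integral less than $4\pi$. Extend this function outside $Q$ by a bounded, non-negative, compactly supported function, so that the result $\mu$ has integral $4\pi$. Define
\[
u(z):=-\frac1{2\pi}\int\log|z-w|\,\mu(w)\,dw,\qquad g:=e^{2u}|dz|^2 .
\]
The function $u+2\log|z|$ is harmonic and bounded near infinity, so $g$ extends smoothly across $\infty$. By Lemma \ref{l.kappa}, the integral of $\mu$ over a disc of radius $r\le1$ is $O(r^{1+\alpha})$ for every $\alpha<1$. The standard estimate for potentials of such densities gives $u\in C^{1,\alpha}$ for every $\alpha<1$. The Gauss curvature is $e^{-2u}\mu$. This proves items 1 and 2 of Theorem \ref{t.convex}. On $Q$, the function $a$ of Example \ref{x.iso} has the form
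\begin{equation}\label{e.a}
a(x+iy)=-V(x)+iV(y)+\text{a holomorphic function}.
\end{equation}

\subsection{Results Used in the Proof of Theorem \ref{t.convex}}

Fix $z_0\in Q$ and three discs $B_0\Subset B_1\Subset B_2\Subset Q$ centered at $z_0$. Let $(Z,\theta)$ and $(Z',\theta')$ solve (\ref{e.iso}) with the same $W$, and put $D:=Z'-Z$ and $\varphi:=\theta'-\theta$. We change time by the clock $\int e^{-2u(Z)}dt$, which is comparable with $t$. Then $Z=x+iy$ is a standard planar Brownian motion, and
\[
dD=f\,dZ,\qquad d\varphi=-\operatorname{Im}(b\,dZ),
\]
where $f:=e^{u(Z)-u(Z')+i\varphi}-1$ and $b:=(1+f)a(Z')-a(Z)$. While $Z,Z'\in B_2$ and $|\varphi|\le1$, the Lipschitz bound on $u$ and (\ref{e.a}) give
\begin{equation}\label{e.fb}
\begin{aligned}
f&=i\varphi+O(|D|+\varphi^2),\\
b&=-\big(V(x')-V(x)\big)+i\big(V(y')-V(y)\big)+O(|D|+|\varphi|).
\end{aligned}
\end{equation}

\begin{notation}
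For a small constant $\eta>0$ and an index $j$, put
\[
\vartheta_j:=\eta/\Lambda_j,\qquad h_j:=\eta^2/\Lambda_j,\qquad \Xi^j:=\big(D,\sqrt{\vartheta_j}\,\varphi\big)\in\R^3 .
\]
A \textbf{$j$-step} begins at a stopping time $S$ at which $Z_S\in B_0$ and $r_{j+1}\le|\Xi^j_S|<r_{j-1}$. It ends at the first time $S'$ at which $S'=S+h_j$, or $|\Xi^j-\Xi^j_S|=|\Xi^j_S|/10$, or $Z$ leaves $B_1$.
\end{notation}

\begin{lemma}\label{l.step}
There are $\eta,c_*>0$ such that, for all large $j$, every $j$-step satisfies
\[
\E\big[\log|\Xi^j_{S'}|-\log|\Xi^j_S|\ \big|\ \mathcal F_S\big]\ge c_* .
\]
\end{lemma}

\begin{proof}
We drop the index $j$, condition on $\mathcal F_S$, and put $R:=|\Xi_S|$. The constants $c,C$ do not depend on $\eta$, and $j$ is large depending on $\eta$. Integrals without limits are over $[S,S']$. During the step $|D|\le2R$ and $|\varphi|\le2R\sqrt{\Lambda/\eta}$. Both bounds tend to zero as $j\to\infty$, so (\ref{e.fb}) applies.

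For a real Brownian motion $x$ and a function $F\ge0$, the Gaussian formula for the transition density gives
\[
ch\inf_I\langle F\rangle_I\le\E\int_0^hF(x_t)\,dt\le Ch\sup_I\langle F\rangle_I ,
\]
where $I$ ranges over the intervals of length $\sqrt h$. The function $V$ is increasing, so $|V(x')-V(x)|\le V_{2R}(x)+V_{2R}(x-2R)$, and likewise for $y$. Lemma \ref{l.kappa} and (\ref{e.fb}) therefore give
\begin{equation}\label{e.moments}
\E\!\int|f|^2\le C\eta R^2,\qquad \vartheta\,\E\!\int|b|^2\le C\eta^3R^2,\qquad \E\!\int|b|\le C\Lambda^{-1/4}R .
\end{equation}
Apply Doob's inequality to the martingale $\Xi$, and note that $Z$ is unlikely to leave $B_1$ in time $h$. We get
\begin{equation}\label{e.early}
\P(S'<S+h)\le C\eta .
\end{equation}

The process $|\Xi|^2$ has drift $2|f|^2+\vartheta|b|^2$ and martingale part $2\operatorname{Re}\int(\bar Df+i\vartheta\varphi b)\,dZ$. So the drift of $\log|\Xi|^2$ is
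\begin{equation}\label{e.drift}
\frac{2|f|^2+\vartheta|b|^2}{|\Xi|^2}-\frac{2|\bar Df+i\vartheta\varphi b|^2}{|\Xi|^4}
\ge\frac{2\vartheta\varphi^2|f|^2}{|\Xi|^4}+\frac{\vartheta|b|^2(|D|^2-\vartheta\varphi^2)}{|\Xi|^4}-\frac{C|b|}{R}.
\end{equation}
The terms in $|D|^2|f|^2$ have cancelled because $\log|D|$ is harmonic. By (\ref{e.moments}), the last term contributes $O(\Lambda^{-1/4})$ to the expectation. There are two cases.

\emph{Case 1: $\sqrt\vartheta\,|\varphi_S|\ge R/5$.} Throughout the step $\sqrt\vartheta\,|\varphi|\ge R/10$, and hence $|f|\ge|\varphi|/2$. The first term on the right of (\ref{e.drift}) is then at least $c/\vartheta$. By (\ref{e.early}) it contributes at least $ch/\vartheta=c\eta$ when $\eta$ is small. By (\ref{e.moments}) the second term contributes at least $-C\eta^3$.

\emph{Case 2: $\sqrt\vartheta\,|\varphi_S|<R/5$.} Throughout the step $|D|^2-\vartheta\varphi^2\ge R^2/2$. Moreover one coordinate of $D$ keeps its sign and has absolute value at least $R/2$. Say $x'-x\ge R/2$; the other possibilities are treated in the same way. By monotonicity of $V$,
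\[
|b|^2\ge\tfrac12V_{R/2}(x)^2-CR^2\Lambda/\eta .
\]
Continue $x$ as a Brownian motion after time $S'$. The strong Markov property, Lemma \ref{l.kappa} and (\ref{e.early}) give
\[
\E\!\int V_{R/2}(x)^2\ge c\Lambda^2R^2h-\P(S'<S+h)\,C\Lambda^2R^2h\ge\tfrac c2\Lambda^2R^2h
\]
for small $\eta$. So the second term in (\ref{e.drift}) contributes at least $c\vartheta\Lambda^2h=c\eta^3$. The first term is non-negative.

In both cases the lemma follows by fixing $\eta$ small and then taking $j$ large.
\end{proof}

\subsection{Proof of Theorem \ref{t.convex}}

\begin{proof}
It remains to prove item 3. By \emph{stage $j$} we mean the following procedure. Start at a time when $r_j\le|\Xi^j|<r_{j-1}$, and perform $j$-steps for as long as the conditions for beginning one hold.

Let $L_i$ be the value of $\log|\Xi^j|$ after $i$ steps. By Lemma \ref{l.step}, the sequence $L_i-c_*i$, stopped at the end of the stage, is a submartingale with bounded increments. Put $n_j:=\lceil2^{j+1}/c_*\rceil$. By Azuma's inequality, outside an event of probability $e^{-c2^j}$ we have
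\[
L_i>-2^j-2^{j-1}+c_*i
\]
for all $i\le n_j$ up to the end of the stage. In this situation $|\Xi^j|$ never falls to $r_{j+1}$ at the end of a step, and the stage ends after at most $n_j$ steps. Its duration is at most $n_jh_j\le C/j^2$. When it ends, either $Z$ has left $B_0$, or $r_{j-1}\le|\Xi^j|\le2r_{j-1}$. Since $|\Xi^j|\le|\Xi^{j-1}|\le2|\Xi^j|$, in the latter case stage $j-1$ can begin.

Now start both developments at $z_0$ with $\varphi_0=r_k/\sqrt{\vartheta_k}$. This angle tends to zero as $k\to\infty$. Run the stages $k,k-1,\dots,J$ in turn, and put $t_J:=\sum_{j\ge J}C/j^2$. All the stages are completed by time $t_J$, outside an event of probability at most
\[
\sum_{j\ge J}e^{-c2^j}+\P(Z\text{ leaves $B_0$ by time }t_J).
\]
At the end, $|D|+|\varphi|\ge r_{J-1}$ and $|\varphi|\le1$. Both $t_J$ and the displayed probability tend to zero as $J\to\infty$, and neither depends on $k$. So Lemma \ref{l.criterion} applies, and rolling is diffuse from every $z_0\in Q$. Lemma \ref{l.hit} gives the assertion for all starting points.
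\end{proof}

\section{Creased Manifolds}

\begin{definition}
Let $\Sigma\subset M$ be a closed smooth hypersurface. We say that $g$ is \textbf{creased along} $\Sigma$ if it is smooth off $\Sigma$, and each point of $\Sigma$ has a smooth chart $(x^1,\dots,x^{n-1},y)$ in which
\[
\Sigma=\{y=0\}\qquad\text{and}\qquad g=dy^2+g_y .
\]
Here $g_y$ is a family of metrics in the variables $x^i$ which is continuous, and is smooth up to the boundary on each of $\{y\ge0\}$ and $\{y\le0\}$. The jump of the second fundamental form is the tensor
\[
J:=\tfrac12\big(\partial_yg_y|_{y=0+}-\partial_yg_y|_{y=0-}\big)\quad\text{on }\Sigma .
\]
\end{definition}

\begin{example}
Two smooth compact manifolds glued by an isometry of their boundaries form a creased manifold, with charts given by Fermi coordinates. For the double of a manifold, $J$ is twice the second fundamental form of the boundary, up to sign. A lens is the double of a spherical cap smaller than a hemisphere. It is a convex surface with curvature at least $1$ in the sense of Alexandrov, and $J$ vanishes nowhere on its rim.
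\end{example}

\begin{theorem}\label{t.crease}
Let $g$ be creased along $\Sigma$.
\begin{enumerate}
\item If $J\equiv0$, then $M$ is rollable at every point.
\item If $x_0\in\Sigma$ and $J(x_0)\ne0$, then rolling from $x_0$ is diffuse. In this case $\P(X=F(W))=0$ for every starting point and every Borel map $F$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c.double}
The double of a compact connected smooth Riemannian manifold with boundary is rollable if and only if the boundary is totally geodesic.
\end{corollary}

The proof of the theorem is given in Subsection \ref{s.creaseproof}, after the comparison of two developments has been reduced to an inequality for a function of three variables.

\subsection{Results Used in the Proof of Theorem \ref{t.crease}}

In a chart as above, take $e_n:=\partial_y$. Obtain $e_1,\dots,e_{n-1}$ by parallel translating a smooth orthonormal frame of $\Sigma$ along the $y$-lines. This frame is Lipschitz, and smooth on each side. Since $\omega(\partial_y)=0$, the divergence of $\omega$ involves only tangential derivatives. So the frame is admissible, and $(X,O)$ solves an It\^o equation whose coefficients are smooth up to the boundary on each side of $\Sigma$.

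Let $y$ also denote the last coordinate of $X$, and let $N:=U^{-1}\partial_y$, a unit vector in $\R^n$. Then
\begin{equation}\label{e.yN}
dy=N\cdot dW+O(1)\,dt,\qquad dN=S\,dW+O(1)\,dt .
\end{equation}
Here $S:=U^{-1}(\nabla\partial_y)U$ is the shape operator of the level sets of $y$, read in the frame $U$. Across $\Sigma$ it jumps by $J$, read in the same frame.

\begin{notation}
Assume $J(x_0)\ne0$. Let $U,U'$ be two developments of $W$, followed while they stay over a small coordinate ball centered at $x_0$. Put
\[
\bar y:=\tfrac12(y+y'),\quad D:=y-y',\quad \bar N:=\tfrac12(N+N'),\quad A:=N-N',
\]
and $\delta:=|X-X'|+|O-O'|$. Let $\chi$ be the indicator of the event $\{yy'<0\}=\{|\bar y|<|D|/2\}$ that $\Sigma$ separates the two points.
\end{notation}

The coefficients of the two equations differ by $O(\delta+\chi)$. Hence
\begin{equation}\label{e.DA}
\begin{aligned}
d\bar y&=\bar N\cdot dW+O(1)\,dt,\\
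dD&=A\cdot dW+O(\delta+\chi)\,dt,\\
dA&=(S-S')\,dW+O(\delta+\chi)\,dt .
\end{aligned}
\end{equation}
Because $N$ and $N'$ are unit vectors, $\bar N\cdot A=0$ and $|\bar N|^2=1-|A|^2/4$. When $\chi=0$ we have $|S-S'|\lesssim\delta$. When $\chi=1$, and the ball and $\delta$ are small, the matrix $Q:=(S-S')(S-S')^T$ satisfies
\begin{equation}\label{e.Q}
Q\ge0,\qquad c_0\le\tr Q\le C_0 ,
\end{equation}
with $c_0:=|J(x_0)|^2/2$ and $C_0:=2|J(x_0)|^2$.

\begin{remark}[Proof Strategy]
The angle $A$ drives the gap $D$ at all times. The gap drives $A$ during the short periods when the crease separates the two points. This suggests that $|y|\approx t^{1/2}$, $|A|\approx t$ and $|D|\approx t^{3/2}$ at time $t$, however small the initial angle. The difficulty is to exclude that $D$ and $A$ return to zero together. We do this with a Lyapunov function built from $\log\big|D+i|A|\bar y\big|$, which is almost a local martingale away from the crease.
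\end{remark}

In place of $|\bar y|$ we use a function which is curved exactly where $\chi=1$, namely
\[
m:=\int_{-1/2}^{1/2}|\bar y+sD|\,ds=
\begin{cases}|\bar y|&\text{if }\chi=0,\\ \bar y^2/|D|+|D|/4&\text{if }\chi=1.\end{cases}
\]
It satisfies $|y|/3\le m\le\max(|y|,|y'|)$, and $m\le|D|/2$ when $\chi=1$.

\begin{lemma}\label{l.m}
We have $dm=\partial_{\bar y}m\,d\bar y+\partial_Dm\,dD+dK$, where $K$ is continuous and increasing and
\[
dK=\big(1+O(|A|^2)\big)\frac{\chi}{|D|}\,dt+dK^0 .
\]
The process $K^0$ is increasing and grows only when $\bar y=D=0$.
\end{lemma}

\begin{proof}
The function $m$ is convex and Lipschitz in $(\bar y,D)$. Away from the origin it is $C^{1,1}$, and it is smooth except on the lines $y=0$ and $y'=0$, where the process spends no time. Apply It\^o's formula to mollifications of $m$. The first order terms converge, so the increasing second order terms converge to a continuous increasing process $K$. While the process is away from the origin, dominated convergence and $\bar N\cdot A=0$ give
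\[
dK=\chi\big(|\bar N|^2+|A|^2\bar y^2/D^2\big)\,dt/|D| .\qedhere
\]
\end{proof}

In the next lemma $m\ge0$, $D\in\R$ and $A\in\R^n$ are independent variables, with $(D,A)\neq0$.

\begin{lemma}[Lyapunov function]\label{l.lyap}
There are $\epsilon,c>0$, $\lambda\in(0,1/100)$ and a $C^2$ function $H(m,D,A)$ such that, with
\[
r:=\Big(D^2+|A|^2\big(m+\epsilon|A|^{1/2}\big)^2\Big)^{1/2},\qquad L:=m+r^{1/3},
\]
the following statements hold.
\begin{enumerate}
\item $e^H\asymp rL^{-\lambda}$, $|D|\le r$, and $|A|\lesssim r/L$.
\item $|\partial_m^i\partial_D^k\partial_A^lH|\lesssim L^{l-i}r^{-k-l}$ whenever $1\le i+k+l\le2$.
\item $\mathcal LH:=\partial_m^2H+|A|^2\partial_D^2H\ge cL^{-2}$.
\item If $m\le|D|/2$, $r\le c$, and $Q$ satisfies (\ref{e.Q}), then
\[
\mathcal BH:=\partial_mH+\tfrac12|D|\tr(Q\,\partial_A^2H)\ge cL^{-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\epsilon$ with $\frac98C_0\epsilon^2\le\frac12$. We take
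\[
H:=\log r+\mu|A|^2r^{-4/3}-\lambda\log P,\qquad P:=m+\epsilon_1r^{1/3},
\]
where the small constants $\epsilon_1$, $\mu$ and $\lambda$ are chosen in that order.

1. We have $r\ge|A|m$ and $r\ge\epsilon|A|^{3/2}$. So $|A|\lesssim r/L$, and $\xi:=|A|r^{-2/3}$ is bounded. Since $P\asymp L$, the estimate for $e^H$ follows.

2. The function $r^2=D^2+m^2|A|^2+2\epsilon m|A|^{5/2}+\epsilon^2|A|^3$ is $C^2$. Put $p:=m+\epsilon|A|^{1/2}$, so that $p\lesssim L$ and $|A|p\le r$. Then
\begin{gather*}
|\partial_mr^2|\lesssim|A|^2p,\qquad|\partial_m^2r^2|\lesssim|A|^2,\qquad|\partial_m\partial_Ar^2|\lesssim|A|p,\\
|\partial_Ar^2|\lesssim|A|p^2,\qquad|\partial_A^2r^2|\lesssim p^2 .
\end{gather*}
Thus $F=r^2$ satisfies $|\partial_m^i\partial_D^k\partial_A^lF|\lesssim F\,L^{l-i}r^{-k-l}$. The same then holds when $F$ is a power of $r$, and when $F=P$. This gives item 2 for the two logarithms. For the middle term of $H$, use also $|A|\lesssim r^{2/3}$ and $L\ge r^{1/3}$.

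3. For fixed $A\ne0$, the operator $\mathcal L$ is the Laplacian in the variables $(m,D/|A|)$, and $r/|A|$ is the distance to a point of that plane. So $\log r$ is harmonic, $r^{-4/3}$ is subharmonic, and $\mathcal Lr^{1/3}=\frac19|A|^2r^{-5/3}$. It follows that $P\mathcal LP\le C\epsilon_1$. As $\partial_mP\ge1$,
\[
\mathcal L(-\log P)\ge\frac{(\partial_mP)^2-P\mathcal LP}{P^2}\ge\frac1{2L^2}
\]
when $\epsilon_1$ is small. The case $A=0$ follows by continuity.

4. First let $m=0$, so that $r^2=D^2+\epsilon^2|A|^3$ and $L=r^{1/3}$. The Hessian of $|A|^3$ is at least $3|A|I$, and its gradient has length $3|A|^2$. Hence
\[
\mathcal B\log r\ge\frac{\epsilon|A|^{5/2}}{r^2}+\frac{3c_0\epsilon^2|D||A|}{4r^2}-\frac{9C_0\epsilon^4|D||A|^4}{4r^4}.
\]
Since $\epsilon|D||A|^{3/2}\le r^2/2$, our choice of $\epsilon$ makes the last term at most half of the first. So $\mathcal B\log r\ge c|A|/r=c\xi/L$.

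In $\mathcal B(|A|^2r^{-4/3})$, the term in which both derivatives fall on $|A|^2$ is at least $c_0|D|r^{-4/3}$. All other terms are $O(\xi/L)$. As $|D|\ge r(1-C\xi)$, we get $\mathcal B(|A|^2r^{-4/3})\ge(c_0-C\xi)/L$. The bounds in step 2 also give $|\mathcal B\log P|\lesssim1/L$. Altogether,
\[
L\,\mathcal BH\ge c\xi+\mu(c_0-C\xi)-C\lambda\ge\mu c_0/2
\]
at $m=0$, once $\mu$ and then $\lambda$ are small.

Finally, $L\,\mathcal BH$ is continuous and invariant under the dilations $(m,D,A)\mapsto(tm,t^3D,t^2A)$. The set $\{m=0,\ r=1\}$ and the set of matrices $Q$ satisfying (\ref{e.Q}) are compact. So a positive lower bound persists when $m/r^{1/3}$ is small. This is the case if $m\le|D|/2$ and $r$ is small.
\end{proof}

We now evaluate $r$, $L$ and $\varrho:=e^H$ along the two developments, and we assume $r_0>0$. For a small constant $c_1>0$, let $\zeta$ be the first time at which $X$ or $X'$ leaves the coordinate ball, or one of the three quantities
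\[
\delta,\qquad L,\qquad w:=\delta L^2/r
\]
is at least $c_1$.

\begin{proposition}\label{p.mart}
There are $c_1,c,\eta>0$ such that, up to time $\zeta$, the process $r$ stays positive, $\varrho^{-\eta}$ is a local supermartingale, and $\varrho^{1/3}-cK$ is a local submartingale.
\end{proposition}

\begin{proof}
We apply It\^o's formula to $H$ before $r$ first vanishes, using (\ref{e.DA}) and Lemmas \ref{l.m} and \ref{l.lyap}.

When $\chi=0$, the martingale part of $m$ is $\pm\bar N\cdot dW$, which is orthogonal to that of $D$. The drift of $H$ is therefore
\[
\tfrac12\mathcal LH+O\Big(\frac1L+\frac{|A|^2}{L^2}+\frac\delta r+\frac{\delta^2L^2}{r^2}\Big)\ge\frac{c-C(L+\delta^2+w+w^2)}{L^2}.
\]
The rate of quadratic variation of $H$ is $O\big((1/L+|A|/r+\delta L/r)^2\big)=O(L^{-2})$.

When $\chi=1$, we have $m\le|D|/2$ and $L\asymp r^{1/3}$. The contributions of $dK$ and of the quadratic variation of $A$ add up to $\big(\mathcal BH+O(|A|^2/L)\big)/|D|$. Every other term is $O(1/r)$, and hence $O(1/|D|)$. So the drift is at least
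\[
\frac{c-C(\delta^2+L)}{|D|L}.
\]
The rate of quadratic variation is $O(L^2/r^2)$, which is $O\big(1/(|D|L)\big)$.

On the support of $dK^0$ we have $m=D=0$, and there $\partial_mH=\mathcal BH\ge c/L$.

Put $d\Gamma:=(1-\chi)L^{-2}dt+L^{-1}dK$. We have shown that, for small $c_1$, the finite variation part of $dH$ is at least $c\,d\Gamma$, while $d\langle H\rangle\le C\,d\Gamma$. Hence $\varrho^{-\eta}=e^{-\eta H}$ is a non-negative local supermartingale for small $\eta$, and so it has bounded paths. Since
\begin{equation}\label{e.rho}
r\lesssim\varrho\lesssim r^{1-\lambda/3}
\end{equation}
when $L\le1$, the process $r$ cannot vanish. Finally, the finite variation part of $d\varrho^{1/3}$ is at least $c\varrho^{1/3}L^{-1}dK$. On the support of $dK$ we have $L\asymp r^{1/3}\lesssim\varrho^{1/3}$, which proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{t.crease}}\label{s.creaseproof}

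\begin{proof}
Suppose $J\equiv0$. The first derivatives of $g$ are then continuous across $\Sigma$, and so are their tangential derivatives. Hence $\omega$, $\dv\omega$ and the Laplacians of the coordinates are continuous. Being smooth on each side, all coefficients are Lipschitz. Pathwise uniqueness follows from It\^o's theorem, which proves item 1.

Now suppose $J(x_0)\ne0$. We verify the hypothesis of Lemma \ref{l.criterion}. Let both developments start over $x_0$, with $U'_0=U_0R_k$. Here $R_k$ is the rotation by the angle $t_0:=2^{-k}$ in a plane containing $N_0$. Then
\[
m_0=D_0=0,\qquad\delta_0\asymp|A_0|\asymp t_0,\qquad r_0\asymp t_0^{3/2}.
\]
Let $\nu:=1/100$, and let $t\ge t_0$ be small. No constant below depends on $k$ or $t$.

\textbf{Step 1: upper bounds.} All suprema and integrals in this step are over $[0,t\wedge\zeta]$. The coefficients are bounded, so $\E\sup(m^2+\delta^2)\lesssim t$. Then (\ref{e.DA}) gives $\E\sup D^2\lesssim t^2$. By (\ref{e.yN}), $y$ is a Brownian motion with bounded drift, so the expected time it spends in $[-\rho,\rho]$ is $O(\rho\sqrt t)$. If $\chi=1$, then $|y|\le|D|$. Taking $\rho=t^{5/6}$, we find
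\[
\E\int\chi\,ds\lesssim\rho\sqrt t+t\cdot t^2/\rho^2\lesssim t^{4/3}.
\]
The coefficients of the two equations differ by $O(\delta+\chi)$, so this improves the first estimate to $\E\sup\delta^2\lesssim t^{4/3}$. Thus, outside an event of probability $Ct^{2\nu}$,
\begin{equation}\label{e.upper}
\sup m\le t^{1/2-\nu}\qquad\text{and}\qquad\sup\delta\le t^{2/3-\nu}.
\end{equation}

\textbf{Step 2: $\varrho$ becomes large.} Let $T$ be the first time at which $\varrho\ge t^{3/2+3\nu}$, and put $\tau:=T\wedge\zeta\wedge t$. The submartingale of Proposition \ref{p.mart} gives $\E K_\tau\lesssim t^{1/2+\nu}$. By Lemma \ref{l.m},
\[
\E|y_\tau|\le3\,\E m_\tau\lesssim\E K_\tau+t\lesssim t^{1/2+\nu}.
\]
On $\{\zeta\ge t\}$, however, $y_t$ differs by $O(t)$ from a centered Gaussian variable of variance $t$. Hence
\[
\P(\tau=t)\le\P\big(|y_\tau|>t^{(1+\nu)/2}\big)+\P\big(\zeta\ge t,\ |y_t|\le t^{(1+\nu)/2}\big)\lesssim t^{\nu/2}.
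\]
Outside this event, $\zeta\ge t$ implies $T<t$. For $t=t_0$ and large $k$ we even have $T=0$, because $\varrho_0\gtrsim t_0^{3/2}$.

\textbf{Step 3: $\varrho$ stays large.} Apply the maximal inequality to the supermartingale $\varrho^{-\eta}$, started at time $T$. The probability that $T\le\zeta$ and that $\varrho$ falls to $t^{3/2+4\nu}$ during $[T,\zeta]$ is at most $t^{\eta\nu}$.

\textbf{Step 4: $\zeta$ is not reached.} Fix a small $t_*>t_0$. Discard the exceptional events of Steps 1--3 for every $t\in[t_0,2t_*]$ which is a power of $2$. Discard also the event that $X$ or $X'$ leaves the coordinate ball by time $t_*$. The total probability discarded is at most $Ct_*^{c}$.

On the remaining event, let $s\le\zeta\wedge t_*$ and put $\bar s:=\max(s,t_0)$. Choose the power $t$ of $2$ with $t\le\bar s<2t$. Steps 2 and 3 give $\varrho_s\ge t^{3/2+4\nu}$. We convert this into a bound on $r_s$ using (\ref{e.rho}) and $\lambda<\nu$, and we apply (\ref{e.upper}) with $2t$. The result is
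\[
r_s\gtrsim\bar s^{\,3/2+5\nu},\qquad m_s\lesssim\bar s^{\,1/2-\nu},\qquad\delta_s\lesssim\bar s^{\,2/3-\nu}.
\]
Since $r\lesssim\delta$, we also have $L_s\lesssim\bar s^{\,1/5}$. Moreover
\[
w_s\lesssim\frac{\delta_sm_s^2}{r_s}+\frac{\delta_s}{r_s^{1/3}}\lesssim\bar s^{\,1/6-8\nu}.
\]
If $t_*$ is small, then $\delta$, $L$ and $w$ are all less than $c_1$ at time $\zeta\wedge t_*$. So $\zeta>t_*$, and $\delta_{t_*}\gtrsim r_{t_*}\gtrsim t_*^2$.

We have shown that $\P(\delta_{t_*}\ge ct_*^2)\ge1-Ct_*^c$ for every small $t_*$ and all large $k$. By Lemma \ref{l.criterion}, rolling from $x_0$ is diffuse. The same holds at all points of a small closed ball in $\Sigma$ around $x_0$, so Lemma \ref{l.hit} completes the proof.
\end{proof}

\section{Appendix}

\subsection{Existence of Coulomb Frames}

The following lemma is a simple case of the gauge fixing in \cite{Uhl}.

\begin{lemma}\label{l.coulomb}
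Let $p>2n$. Every point of $M$ lies in a ball carrying a Coulomb frame $e$. If $g_k$ are smooth metrics converging to $g$ in $W^{1,p}$, then for large $k$ the same ball carries Coulomb frames $e^k$ for $g_k$ with $e^k\to e$ in $W^{1,p}$.
\end{lemma}

\begin{proof}
On the unit ball consider the smooth map
\[
(\xi,\alpha,G)\longmapsto\partial_i\Big(G^{ij}\big(h^{-1}\partial_jh+h^{-1}\alpha_jh\big)\Big),\qquad h:=\exp\xi,
\]
from $W_0^{1,p}\times L^p\times C^0$ to $W^{-1,p}$. Here $\xi$ and $\alpha_j$ take values in $\mathfrak{so}(n)$. The map vanishes at $(0,0,I)$. Its derivative in $\xi$ at that point is the Euclidean Laplacian, which is invertible. By the implicit function theorem it has a zero $\xi$ depending continuously on $(\alpha,G)$ near $(0,I)$.

Take a smooth chart in which $g$ is the identity at the given point, and rescale a small ball to the unit ball. Let $G^{ij}:=\sqrt{\det g}\,g^{ij}$, and let $\alpha$ be the connection form of the Lipschitz frame $e^0$ given by the Gram--Schmidt process. If the ball is small, then $G-I$ and $\alpha$ are uniformly small. The frame $e:=e^0h$ is then of class $W^{1,p}$ and has $\dv\omega=0$. The continuous dependence gives the frames $e^k$.

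From $dh=h\omega-\alpha h$ we get $\Delta h=\sum_a(e_ah)\omega_a-\dv(\alpha h)$. The first term is in $L^{p/2}$ with $p/2>n$, and $\alpha h$ is bounded. So $\Delta h\in W^{-1,q}$ for every $q<\infty$, and elliptic regularity gives $h\in W^{1,\infty-}$. The same argument applies to $e^k$.
\end{proof}

\subsection{Regularity of the Connection Form}

\begin{lemma}\label{l.orlicz}
Suppose that $|\Rm|\in L^\Phi$ and that $e$ is a Coulomb frame. Then the gradients of the functions $\omega_a$, and their local maximal functions, belong to $L^\Phi$.
\end{lemma}

\begin{proof}
The function $\Phi$ satisfies
\[
\int_0^t\Phi'(s)s^{-3/2}ds\lesssim\Phi(t)t^{-3/2}\qquad\text{and}\qquad\int_t^\infty\Phi'(s)s^{-3}ds\lesssim\Phi(t)t^{-3}.
\]
By the Marcinkiewicz interpolation theorem in Zygmund's form \cite[Chapter XII]{Zyg}, a sublinear operator which is bounded on $L^{3/2}$ and on $L^3$ therefore preserves the integrability of $\Phi(|f|)$. This applies to the maximal function and to Calder\'on--Zygmund operators. It also applies to the operator which sends the right side of a Dirichlet problem for $\Delta$ to the second derivatives of its solution.

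Work in a smooth chart, and let $\psi$ be a cutoff function. Since $d\omega+\omega\wedge\omega\in L^\Phi$ and $\omega\in L^{\infty-}$, we have $d(\psi\omega)\in L^\Phi$. Let $\psi\omega=\alpha+df$ be the Euclidean Hodge decomposition. Then $\alpha\in L^{\infty-}$. Its gradient is a Calder\'on--Zygmund transform of $d(\psi\omega)$, so it lies in $L^\Phi$. On a ball where $\psi=1$, the Coulomb condition gives $\Delta f=-\dv\alpha\in L^\Phi$. There $f$ is the solution of a Dirichlet problem plus a harmonic function, so its second derivatives lie in $L^\Phi$. Hence the first derivatives of $\omega$ lie in $L^\Phi$. The same holds for $\omega_a=\omega(e_a)$, because $e$ is bounded and of class $W^{1,\infty-}$.
\end{proof}

\end{document}
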